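\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\disc}{\operatorname{disc}}

\begin{document}

\title[Real points of nilpotent slices]
{Real points of nilpotent slices and the Seidel-Smith Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Manolescu embedded the Seidel-Smith manifold in the Hilbert scheme of a Milnor
fiber, identified its Lagrangians with products of spheres, and deduced that
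their Floer generators match those of Bigelow's model for the Jones polynomial
and those of a Heegaard Floer complex for the double branched cover. We give a
simpler proof of these results. The Lagrangian of a matching on the real line
is a component of the real locus, already for the original K\"ahler form. All
other matchings are reached by changing the K\"ahler potential on a compact set.
\end{abstract}

\maketitle

\section{Introduction}

Symplectic Khovanov cohomology is the link invariant that Seidel and Smith
\cite{SS} proposed as a geometric model for Khovanov's categorification of the
Jones polynomial \cite{Kh}. To a configuration $\tau$ of $2m$ points in the
plane they attach an affine variety $\cY_{m,\tau}$, cut out of a nilpotent slice
in $\mathfrak{sl}_{2m}$ by prescribing the eigenvalues, and a K\"ahler form
$\Omega$ on it. To a \emph{matching} $\delta=(\delta_1,\dots,\delta_m)$ of
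$\tau$, meaning $m$ disjoint smooth arcs whose endpoints make up $\tau$, they
attach a Lagrangian $\cL(\delta)$. It is an iterated vanishing cycle, defined up
to isotopy. Suppose that a link $L$ is the closure of a braid $b\in Br_m$. Let
$\alpha$ be a \emph{real} matching, one whose arcs lie in $\R$, and let $\beta$
be its image under $b\times 1^m$. Up to a shift in degree, the invariant of $L$
is $HF^*(\cL(\alpha),\cL(\beta))$.

This definition does not show where the two Lagrangians meet. The main result of
Manolescu's paper \cite{M} is a description of their intersection points. It is
the last of the three theorems below, and it rests on the first two. Our purpose
is to give a simpler proof of the whole chain.

Let $P_\tau$ be the monic polynomial with roots $\tau$, and let
$S_\tau\subset\C^3$ be the surface $u^2+v^2+P_\tau(z)=0$. For $n\le m$, let
$\cY_{n,\tau}$ be the analogue of $\cY_{m,\tau}$ for a nilpotent with Jordan
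blocks of sizes $n$ and $2m-n$.

\begin{theorem}[{\cite[Theorem 1.1]{M}}]\label{embed}
The variety $\cY_{n,\tau}$ is isomorphic to the open subscheme of
$\Hilb^n(S_\tau)$ consisting of the subschemes that the coordinate $z$ embeds in
$\C$.
\end{theorem}

In particular, $m$ points of $S_\tau$ with distinct $z$ coordinates determine a
point of $\cY_{m,\tau}$. Such points form an open set $\cY^\circ_\tau$, which
inherits a \emph{product form} $\omega$ from the standard K\"ahler form of
$\C^3$. It contains, for each matching $\delta$, the product of spheres
\begin{gather*}
\cK(\delta)=\Sigma_{\delta_1}\times\dots\times\Sigma_{\delta_m},\\
\Sigma_\gamma=\bigl\{(u,v,z)\in S_\tau:\ z\in\gamma,\ \
u,v\in\sqrt{-P_\tau(z)}\,\R\bigr\}.
\end{gather*}

\begin{theorem}[{cf.\ \cite[Theorem 1.2]{M}}]\label{lagr}
Let $\alpha,\beta$ be any two matchings of $\tau$. There are exact K\"ahler
forms $\Omega_r$ on $\cY_{m,\tau}$, $r\in[0,1]$, and a compactly supported
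isotopy $\phi_r$ starting at the identity, with $\phi_r^*\Omega_r=\Omega$, such
that:
\begin{itemize}
\item[(a)] near $\cK(\alpha)\cup\cK(\beta)$, the form $\Omega_1$ is a positive
constant multiple of $\omega$;
\item[(b)] $\phi_1(\cL(\alpha))$ and $\phi_1(\cL(\beta))$ are Lagrangian
isotopic, for $\Omega_1$, to $\cK(\alpha)$ and $\cK(\beta)$.
\end{itemize}
Consequently $HF^*(\cL(\alpha),\cL(\beta))\cong HF^*(\cK(\alpha),\cK(\beta))$.
For the matchings coming from a braid, the isomorphism preserves the absolute
grading.
\end{theorem}

Return to the matchings of the link $L$, and put them in general position: their
interiors cross transversely, and at each point of $\tau$ the two arcs leave in
different directions. Let $\cZ_{ij}$ have one element $e_x$ for each common
endpoint $x$ of $\alpha_i$ and $\beta_j$, and two elements $e_x,e_x'$ for each
interior crossing $x$ of these arcs. Set
$$
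\cG=\coprod_{\pi}\ \cZ_{1\pi(1)}\times\dots\times\cZ_{m\pi(m)},
$$
where $\pi$ runs over the permutations of $\{1,\dots,m\}$. Write $\cD(L)$ for
the double cover of $S^3$ branched along $L$.

\begin{theorem}[{\cite[Theorem 1.3 and the first part of Theorem 1.4]{M}}]
\label{gens}
The set $\cG$ is in bijection with each of the following:
\begin{itemize}
\item[(a)] a set of generators for $CF^*(\cK(\alpha),\cK(\beta))$;
\item[(b)] the intersection points in Bigelow's model \cite{B} for the Jones
polynomial of $L$;
\item[(c)] the generators of an admissible Heegaard diagram for
$\cD(L)\#(S^1\times S^2)$.
\end{itemize}
The first two bijections are natural. The third depends on a binary choice at
each interior crossing.
\end{theorem}

The difficulty lies in Theorem~\ref{lagr}, which continues to be quoted as the
basic description of the Lagrangians; see for instance \cite{HMR}. Its proof in
\cite[Section 4]{M} changes the K\"ahler potential all the way out to infinity.
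The estimates behind parallel transport must then be established again for the
new potential, for its restrictions to smaller slices, and for its
interpolations with the old one. The vanishing cycles are tracked by the moment
map of a torus action that exists only on an open set. This involves cutting
paths into short pieces, correcting the Lagrangian after each piece, and
deforming the form once more at every stage of the induction.

We replace all of this by two observations. First, if $\delta$ is real, then
$\cK(\delta)$ is a component of the real locus of $\cY_{m,\tau}$. It is
therefore Lagrangian for $\Omega$ itself, and it is preserved by every step of
the Seidel-Smith construction. Second, adding the logarithm of a discriminant to
the potential of $\omega$ leaves $\omega$ unchanged but sends the potential to
$-\infty$ off $\cY_\tau^\circ$. Taking a smoothed maximum with the original
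potential then inserts the product form without changing anything at infinity.
Thus the vanishing cycles are only ever computed for $\Omega$, and the new form
enters through a single application of Moser's lemma.

The closest precedent we know for the first observation is in \cite{SS2}, where
a real locus in local coordinates is used to describe the Lagrangian of a
matching by very short intervals. K\"ahler forms that are of product type away
from a diagonal have been obtained from Varouchas's smoothing method \cite{V} by
Perutz \cite{Pe} and by Abouzaid and Smith \cite{AS}, and the smoothed maximum is
a standard tool \cite[Chapter I, \S5]{D}. The spheres $\Sigma_\gamma$ come from
\cite{KS}. The map in Theorem~\ref{embed} is Manolescu's, and its image is a
transverse Hilbert scheme in the sense of Atiyah and Hitchin \cite{AH,Bie}. Here
our gain is modest: reading off the inverse map removes the need for Fogarty's
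theorem and a dimension count. The deduction of Theorem~\ref{gens} follows
\cite{M}, and is included for completeness.

No result of \cite{M} is used. From \cite{SS} we take the definition of the
invariant and the facts that make it well defined, all recalled in
Section~\ref{sec:ss}. The formulas in \cite{M} that compare gradings on $\cG$
are separate Maslov index computations, and we do not reprove them.

\section{The slice as an open set in a Hilbert scheme}

Throughout, configurations are translated so that their sum is zero, and
matchings are translated with them. In the first two subsections $\tau$ may have
repeated points.

\subsection{Polynomial coordinates.}
Let $N_n$ be the nilpotent matrix with upper triangular Jordan blocks of sizes
$n$ and $2m-n$. The slice $\cS_n$ consists of the traceless matrices $X$ for
which $X-N_n$ vanishes outside columns $1$ and $n+1$, and has there the entries
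$$
(a_1,\dots,a_n,0,\dots,0,c_1,\dots,c_n)\quad\text{and}\quad
(b_1,\dots,b_n,d_1,\dots,d_{2m-n}).
$$
The variety $\cY_{n,\tau}\subset\cS_n$ is given by $\det(tI-X)=P_\tau(t)$. Put
\begin{align*}
A&=t^n-\textstyle\sum a_kt^{n-k}, & B&=-\textstyle\sum b_kt^{n-k},\\
C&=-\textstyle\sum c_kt^{n-k}, & D&=t^{2m-n}-\textstyle\sum d_kt^{2m-n-k}.
\end{align*}
In $tI-X$, add to the last row of each block the row $j$ places above it times
$t^j$, for all the other rows of that block. These two rows become $(A,B)$ and
$(C,D)$ in columns $1$ and $n+1$, and zero elsewhere. The complementary minor is
triangular with diagonal entries $-1$, so comparing leading coefficients gives
$\det(tI-X)=AD-BC$. Write $B=U+iV$ and $C=U-iV$. Then $\cY_{n,\tau}$ is the space
of solutions of
\begin{equation}\label{eq}
AD=U^2+V^2+P_\tau,
\end{equation}
with $A,D$ monic of degrees $n,2m-n$, and $U,V$ of degree less than $n$. The
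trace condition follows from \eqref{eq}, since $\deg(U^2+V^2)\le 2m-2$.

\subsection{The embedding.}
\begin{proof}[Proof of Theorem~\ref{embed}]
The function $z$ embeds a subscheme of length $n$ exactly when
$1,z,\dots,z^{n-1}$ is a basis of its ring of functions. This asks that $n$
sections of the tautological bundle be independent, so it defines an open
subscheme $H\subset\Hilb^n(S_\tau)$. For a $\C$-algebra $R$, an $R$-point of $H$
is a quotient ring of $R[u,v,z]/(u^2+v^2+P_\tau(z))$ that is free over $R$ on
these monomials. Expanding $z^n$, $u$ and $v$ in this basis presents the quotient
as
$$
R[z]/(A(z)),\qquad u\mapsto U(z),\quad v\mapsto V(z),
$$
for a unique triple with $A$ monic of degree $n$ and $\deg U,\deg V<n$.
Conversely, such a triple defines a quotient exactly when $A$ divides
$U^2+V^2+P_\tau$. The cofactor $D$ is then unique, and monic of degree $2m-n$.
Hence $H$ and $\cY_{n,\tau}$ have the same $R$-points, naturally in $R$.
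\end{proof}

\subsection{Products of spheres.}
From now on $n=m$. The open set $\cY^\circ_\tau$ is where $A$ has distinct roots
$z_1,\dots,z_m$. There the subscheme consists of the points
$$
(u_k,v_k,z_k)=(U(z_k),V(z_k),z_k)\in S_\tau,
$$
and $A,U,V$ are recovered from these points by Lagrange interpolation. With the
convention $-dd^c=2i\partial\bar\partial$, the product form is
$$
\omega=-dd^c\sum_k\bigl(|u_k|^2+|v_k|^2+|z_k|^2\bigr).
$$

\begin{lemma}\label{spheres}
Each $\Sigma_{\delta_k}$ is a Lagrangian sphere in $S_\tau$. Hence
$\cK(\delta)\cong(S^2)^m$ is Lagrangian for $\omega$. It depends smoothly on
$\delta$, the endpoints being allowed to move.
\end{lemma}

\begin{proof}
Let $\gamma:[-1,1]\to\C$ parametrize an arc of $\delta$. Its endpoints are simple
roots of $P_\tau$, so $-P_\tau(\gamma(t))=(1-t^2)g(t)^2$ for a smooth, nowhere
zero function $g$, which varies smoothly with $\delta$. Then $\Sigma_\gamma$ is
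the image of the unit sphere in $\R^3$ under the embedding
\begin{equation}\label{param}
(p,q,t)\mapsto(g(t)p,\ g(t)q,\ \gamma(t)).
\end{equation}
The form $du\wedge d\bar u+dv\wedge d\bar v+dz\wedge d\bar z$ pulls back to
$(g'\bar g-g\bar g')\,dt\wedge(p\,dp+q\,dq)$. This is zero, because
$p\,dp+q\,dq=-t\,dt$ on the sphere.
\end{proof}

\section{Review of the Seidel-Smith Lagrangians}\label{sec:ss}

The material in this section is from \cite[Sections 3--5]{SS}; there is also a
summary in \cite[Section 2]{R}.

\subsection{The K\"ahler form.}
One chooses smooth, strictly subharmonic functions $\psi_k:\C\to\R$, each equal
to a prescribed positive power of the absolute value near infinity, and sets
$$
\psi=\sum_{k=1}^m\bigl(\psi_k(a_k)+\psi_k(b_k)+\psi_k(c_k)+\psi_k(d_k)\bigr),
\qquad \Omega=-dd^c\psi .
$$
Thus $\psi$ is strictly plurisubharmonic, proper and bounded below on $\cS_m$.
The same $\psi_k$ are used for all smaller values of $m$. Varying the $\psi_k$
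within this convex class deforms the construction without changing the Floer
groups. By averaging, we may therefore assume that $\psi_k(\bar x)=\psi_k(x)$.

\subsection{Transport.}
Let $\tau^s$, $s\in[0,1]$, be a path of configurations. \emph{Ordinary parallel
transport} is the flow of the horizontal lift $H$ of this path, where horizontal
means orthogonal to the fibers. Its trajectories may escape to infinity. For
\emph{rescaled parallel transport} from time $r$ to time $s\ge r$, one flows along
$H-\sigma Z$, where $Z$ is the fiberwise Liouville field and $\sigma$ is a large
constant, and then flows along $Z$ for time $\sigma(s-r)$. On any prescribed
compact set this gives symplectic embeddings $h_{r,s}$ from the fiber over
$\tau^r$ to the fiber over $\tau^s$. They depend smoothly on $(r,s)$, and
$h_{r,r}$ is the inclusion. The \emph{transport} of a closed Lagrangian $\cL_0$
is $h_{0,1}(\cL_0)$; it is well defined up to Lagrangian isotopy. We need only
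the following consequence.
\begin{itemize}
\item[(T)] \emph{If $\cL_s\subset\cY_{m,\tau^s}$ is any smooth family of closed
Lagrangians, then $\cL_1$ represents the transport of $\cL_0$.}
\end{itemize}
Indeed, $r\mapsto h_{r,1}(\cL_r)$ is a Lagrangian isotopy between the two.

\subsection{Iterated vanishing cycles.}\label{sec:def}
The Lagrangians $\cL(\delta)$ are natural in the following sense
\cite[Section 4(B)]{SS}.
\begin{itemize}
\item[(N)] \emph{If $\delta^s$ is a smooth family of matchings, then
$\cL(\delta^1)$ is the transport of $\cL(\delta^0)$ along the path of endpoints.}
\end{itemize}
Every matching can be moved to a real one, so we recall the definition only for
real $\delta$. It is recursive, starting from a point for $m=0$.

Write $\delta_1=[\mu-\sqrt{\zeta_1},\mu+\sqrt{\zeta_1}]$. For $\zeta\in\C$, let
$\tau_\zeta$ be obtained from $\tau$ by replacing the endpoints of $\delta_1$
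with $\mu\pm\sqrt\zeta$. Let $\check\delta$ be $(\delta_2,\dots,\delta_m)$
translated by $\mu/(m-1)$, so that its set of endpoints $\check\tau$ has sum
zero. For $\lambda\in\C$, define an embedding
$\kappa_\lambda:\cY_{m-1,\check\tau}\to\cS_m$ by applying
$$
F(t)\ \longmapsto\ (t-\lambda)\,F\bigl(t+\tfrac{\lambda}{m-1}\bigr)
$$
to each of $A,D,U,V$. (If $m=1$, then $\mu=0$ and only $\lambda=0$ is needed; the
translations are omitted.) The image $C_\lambda$ consists of the matrices in its
fiber that have a two-dimensional $\lambda$-eigenspace. In particular $C_\mu$ is
the singular set of $\cY_{m,\tau_0}$. The map $\kappa_0$ just sets
$a_m=b_m=c_m=d_m=0$, so it is symplectic. Now $\cL(\delta)$ is obtained in three
steps.

\begin{itemize}
\item[(i)] Transport $\kappa_0(\cL(\check\delta))$ through the manifolds
$C_\lambda$, as $\lambda$ runs from $0$ to $\mu$, to get $\cL_0\subset C_\mu$.
Rescaled parallel transport, and with it (T), is available in this family even
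when $\lambda$ crosses the other eigenvalues \cite[Section 5(A)]{SS}.

\item[(ii)] Near $C_\mu$, the union of the fibers $\cY_{m,\tau_\zeta}$ is
biholomorphic to a neighborhood of $C_\mu\times\{0\}$ in $C_\mu\times\C^3$, with
$\zeta=\xi_1^2+\xi_2^2+\xi_3^2$ in the coordinates $\xi$ of $\C^3$. For small
$\zeta>0$, let $\cL_\zeta\subset\cY_{m,\tau_\zeta}$ be the set of points whose
ordinary parallel transport converges to a point of $\cL_0$ as $\zeta$ decreases
to $0$. This is a Lagrangian diffeomorphic to $\cL_0\times S^2$, the relative
vanishing cycle.

\item[(iii)] Transport $\cL_\zeta$ along the real $\zeta$ axis to the fiber over
$\tau_{\zeta_1}=\tau$.
\end{itemize}
Up to isotopy, the result does not depend on the representatives chosen at each
step.

\subsection{Floer cohomology.}
The groups $HF^*$ are invariant under simultaneous deformation of the exact
K\"ahler form and the two Lagrangians \cite[Section 4(D)]{SS}. To fix the
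absolute grading, one takes a family of holomorphic volume forms on the fibers. A
\emph{grading} of a Lagrangian is a real lift of its squared phase function with
respect to these forms. One grades $\cL(\alpha)$ arbitrarily and continues that
grading along the transport defined by the braid. The two-parameter family
$h_{r,s}(\cL_r)$ shows that any family $\cL_s$ as in (T) may be used for this
continuation.

\section{The real locus}

Let $\iota:\cS_m\to\cS_m$ conjugate the coefficients of $A,D,U,V$, and call its
fixed points \emph{real}. In the original coordinates,
$$
\iota(a_k,b_k,c_k,d_k)=(\bar a_k,\bar c_k,\bar b_k,\bar d_k),
$$
so $\psi\circ\iota=\psi$. Thus $\iota$ is an antiholomorphic isometry and
$\iota^*\Omega=-\Omega$. In particular, $\Omega$ vanishes on the real points.

\begin{proposition}\label{real}
If $\delta$ is a real matching, then $\cK(\delta)$ is Lagrangian for $\Omega$ and
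represents $\cL(\delta)$.
\end{proposition}

\begin{proof}
We keep the notation of Section~\ref{sec:def}. For $0\le\zeta\le\zeta_1$,
consider the $m$ intervals
$[\mu-\sqrt\zeta,\mu+\sqrt\zeta],\delta_2,\dots,\delta_m$. Their union is the
subset of $\R$ where $P_{\tau_\zeta}\le0$. At a real point of
$\cY_{m,\tau_\zeta}$, every real root $z$ of $A$ satisfies
\begin{equation}\label{root}
U(z)^2+V(z)^2=-P_{\tau_\zeta}(z)
\end{equation}
by \eqref{eq}, and hence lies in one of the intervals. Define
$$
\cK_\zeta=\{\text{real points of }\cY_{m,\tau_\zeta}\text{ at which }A
\text{ has a root in each interval}\}.
$$
For $\zeta>0$, the sphere of an interval is the set of real points of
$S_{\tau_\zeta}$ above it. By interpolation, $\cK_\zeta$ is therefore the product
of these spheres, and it is Lagrangian for $\Omega$ since it is real. In
particular this applies to $\cK_{\zeta_1}=\cK(\delta)$. Moreover, the union
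$\mathcal T$ of the $\cK_\zeta$ for $0\le\zeta\le\zeta_1$ is compact: the roots of
$A$ stay in $m$ disjoint compact intervals, and \eqref{root} bounds the values of
$U$ and $V$ at them.

By induction we may take $\cL(\check\delta)=\cK(\check\delta)$. We follow it
through the three steps.

(i) For real $\lambda$, the submanifold
$\kappa_\lambda(\cK(\check\delta))\subset C_\lambda$ consists of real points, so
it is Lagrangian. By (T), we may take $\cL_0=\kappa_\mu(\cK(\check\delta))$. This
contains $\cK_0$. Indeed, at a point of $\cK_0$ the number $\mu$ is a simple root
of $A$, and $U(\mu)=V(\mu)=0$ by \eqref{root}. So $(t-\mu)^2$ divides $AD$, whence
$D(\mu)=0$. Dividing all four polynomials by $t-\mu$ and translating gives a
point of $\cK(\check\delta)$.

(ii) Start ordinary parallel transport at a point of $\cK_\zeta$, with $\zeta>0$
small, and let $\zeta$ decrease. The horizontal lift of $\partial/\partial\zeta$
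is $\iota$-invariant, so the trajectory stays real. Fix real numbers
$x_0<\dots<x_m$ off the arcs of $\delta$, with one arc between any two consecutive
ones. The signs of the $A(x_j)$ alternate at the start, and by \eqref{root} no
$A(x_j)$ can vanish later. So $A$ keeps a root in each interval, and the
trajectory stays in the compact set $\mathcal T$. It therefore exists for all
positive $\zeta$, and it remains near $\cK_0$, inside the local model. There we
have $|d\zeta|\ge c|\xi|\ge c|\zeta|^{1/2}$ for some $c>0$, so the speed of the
trajectory is $O(\zeta^{-1/2})$. It thus has finite length, and converges to a
point of $\cK_0\subset\cL_0$. This proves $\cK_\zeta\subset\cL_\zeta$. Both are
closed connected manifolds of dimension $2m$, so they are equal.

(iii) Apply (T) to the family $\cK_\zeta$, $\zeta>0$.
\end{proof}

\section{A compactly supported change of K\"ahler form}

\subsection{Inserting the product form.}
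\begin{lemma}\label{max}
Let $Q\subset\cS_m$ be a compact set on which $A$ has distinct roots. There are a
constant $\epsilon>0$ and a smooth function $\tilde\psi$ on $\cS_m$, equal to
$\psi$ outside a compact set, such that on every smooth fiber $-dd^c\tilde\psi$
is K\"ahler and equals $\epsilon\omega$ near $Q$.
\end{lemma}

\begin{proof}
Let $\disc A=\prod_{j<k}(z_j-z_k)^2$, and put
$$
\rho=\sum_k\bigl(|U(z_k)|^2+|V(z_k)|^2+|z_k|^2\bigr)+\log|\disc A|.
$$
This is a continuous function $\cS_m\to[-\infty,\infty)$, smooth where it is
finite. The last term is pluriharmonic there, so $-dd^c\rho=\omega$ on each
$\cY^\circ_\tau$.

Choose $M$ with $\psi<M-2$ on $Q$. Then choose $\epsilon>0$ so that
$\epsilon\rho>-1$ on $Q$ and $\epsilon\rho<1$ on the compact set
$\{\psi\le M+3\}$. Let $f:\R\to\R$ be smooth and convex, with $f(x)=\max(x,0)$ for
$|x|\ge1$; note that $0\le f'\le1$. Define
$$
\tilde\psi=\psi+f(\eta)\ \text{ on }\{\psi\le M+3\},\qquad
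\text{where }\eta=M+\epsilon\rho-\psi,
$$
and $\tilde\psi=\psi$ elsewhere. We have $\eta<-1$ near $\{\disc A=0\}$ and on
$\{M+2\le\psi\le M+3\}$. So $\tilde\psi=\psi$ in these places, and $\tilde\psi$ is
smooth. Near $Q$ we have $\eta>1$, so $\tilde\psi=M+\epsilon\rho$. Finally, on
$\cY^\circ_\tau\cap\{\psi<M+3\}$,
$$
-dd^c\tilde\psi=(1-f'(\eta))\,\Omega+f'(\eta)\,\epsilon\omega
+2f''(\eta)\,i\,\partial\eta\wedge\bar\partial\eta>0 .\qedhere
$$
\end{proof}

\subsection{Arbitrary matchings.}
\begin{proof}[Proof of Theorem~\ref{lagr}]
Choose a smooth family of matchings $\delta^s$, with endpoints $\tau^s$, that
starts at a real matching and passes through $\alpha$ and then $\beta$. In the
case of a braid, use the family defined by the braid between $\alpha$ and $\beta$.
Apply Lemma~\ref{max} to $Q=\bigcup_s\cK(\delta^s)$, and put
$$
\Omega_r=-dd^c\bigl((1-r)\psi+r\tilde\psi\bigr).
$$
These forms are K\"ahler on each smooth fiber, and (a) holds. The derivative
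$\partial_r\Omega_r$ has the compactly supported primitive
$-d^c(\tilde\psi-\psi)$. Moser's construction therefore gives a compactly
supported isotopy $\phi_r$ of each smooth fiber, depending smoothly on the fiber,
with $\phi_r^*\Omega_r=\Omega$. By Lemma~\ref{spheres},
$$
\cL_s=\phi_1^{-1}(\cK(\delta^s))\subset\cY_{m,\tau^s}
$$
is a smooth family of Lagrangians for $\Omega$.

Both $\Omega_0$ and $\Omega_1$ vanish on $\cK(\delta^0)$, the former by
Proposition~\ref{real}. Hence so does every $\Omega_r$, and
$\phi_r^{-1}(\cK(\delta^0))$ is an $\Omega$-Lagrangian isotopy from
$\cK(\delta^0)$ to $\cL_0$. By Proposition~\ref{real} again, $\cL_0$ represents
$\cL(\delta^0)$. By (T) and (N), $\cL_s$ represents $\cL(\delta^s)$ for every $s$.
This proves (b), and deformation invariance gives the isomorphism of Floer groups.

The volume forms do not involve the K\"ahler form, so the Lagrangians
$\phi_r(\cL_s)$ have phase functions that vary continuously with $(r,s)$.
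Continuing a grading from $\alpha$ to $\beta$ along $\cL_s$, as Seidel and Smith
do, thus corresponds to continuing it along $\cK(\delta^s)$. Hence the absolute
gradings agree.
\end{proof}

\section{The three sets of generators}

We now prove Theorem~\ref{gens}. Suppose that $X_1,\dots,X_m$ are disjoint subsets
of a space, and that so are $X_1',\dots,X_m'$. In the symmetric product,
$$
\Bigl(\prod_iX_i\Bigr)\cap\Bigl(\prod_jX_j'\Bigr)
=\coprod_\pi\ \prod_i\bigl(X_i\cap X'_{\pi(i)}\bigr).
$$
Each of the three sets in the theorem has this form, so in each case we have to
identify $X_i\cap X_j'$ with $\cZ_{ij}$.

\subsection{Floer generators.}
The spheres $\Sigma_{\alpha_i}$ and $\Sigma_{\beta_j}$ meet in a point over each
common endpoint $x$, and in a circle over each interior crossing. At such a point,
\eqref{param} gives their tangent planes as $g_1\R^2$ and $g_2\R^2$ in the $(u,v)$
plane, where $g_1^2$ and $g_2^2$ are positive multiples of $-P_\tau'(x)$ times the
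outgoing directions of the two arcs. The directions differ, so the planes are
transverse. Along a circle $N$, the tangent planes project to different lines in
the $z$ plane, so they share only $TN$. That is, the intersection is clean.

By the normal form for clean intersections \cite[Section 3.4]{Po}, a neighborhood
of $N$ is symplectomorphic to a neighborhood of $N$ in $T^*\Sigma_{\beta_j}$, in
such a way that $\Sigma_{\beta_j}$ is the zero section and $\Sigma_{\alpha_i}$ is
the conormal bundle of $N$. Replace the zero section by the graph of $dh$, where
$h$ is small, is supported near $N$, and restricts to a Morse function on $N$ with
two critical points. The graph meets the conormal bundle transversely, exactly
over these two points. Call the minimum $e_x$ and the maximum $e_x'$.

Do this for every circle. The product of the perturbed spheres stays in the region
where $\Omega_1=\epsilon\omega$. It is therefore Lagrangian isotopic to
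$\cK(\beta)$, and it meets $\cK(\alpha)$ transversely in the set $\cG$. This
proves (a).

\subsection{Bigelow's intersection points.}
In Bigelow's model, $X_i$ is the interior of $\alpha_i$, and $X_j'$ is a thin
figure-eight that follows $\beta_j$ and encircles its two endpoints. Place its
double point away from $\alpha$. It then meets $X_i$ once near each common
endpoint and twice near each interior crossing $x$. The latter two points cut off
an embedded lobe of the figure-eight, which goes around an endpoint of $\beta_j$.
Label them so that the lobe runs counterclockwise from $e_x$ to $e_x'$. This
proves (b).

\subsection{The double branched cover.}
The curve $\hat S=\{u^2+P_\tau(z)=0\}$ is the double cover of the plane branched
at $\tau$. Let $X_i=\hat\alpha_i$ and $X_j'=\hat\beta_j$ be the circles lying over
the arcs. They meet transversely, once over each common endpoint and twice over
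each interior crossing. Ordering each such pair identifies
$\hat\alpha_i\cap\hat\beta_j$ with $\cZ_{ij}$. It remains to see that these
circles form an admissible Heegaard diagram.

The sphere $\C\cup\{\infty\}$ divides $S^3$ into two balls. Pushing the interiors
of the $\alpha$ arcs into one ball, and those of the $\beta$ arcs into the other,
produces the link $L$. Each arc sweeps out a disk. In the corresponding half of
$\cD(L)$, these disks lift to $m$ disks bounded by the $\hat\alpha_i$ or by the
$\hat\beta_j$. They cut that half into two balls, one for each of the two points
above $\infty$. Remove small neighborhoods of these two points from $\cD(L)$ and
glue in $S^2\times[0,1]$. The result is $\cD(L)\#(S^1\times S^2)$. The splitting
surface gains a tube, and each half gains a one-handle joining its two balls. We
thus have a Heegaard diagram of genus $m$, and we put the basepoint on the tube.

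Admissibility \cite{OS} requires every nonzero periodic domain $\Pi$ to have
coefficients of both signs. Such a domain avoids the region of the basepoint, so
it is a compactly supported two-chain on $\hat S$ whose boundary is a combination
of the circles. The deck transformation $\theta$ preserves the orientation of
$\hat S$ and reverses that of each circle. So $\Pi+\theta_*\Pi$ has no boundary,
and it vanishes because $\hat S$ is connected and noncompact. Hence
$\theta_*\Pi=-\Pi$, and both signs occur. This proves (c), and completes the proof
of Theorem~\ref{gens}.\qed

\end{document}
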